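\documentclass[aps,prb,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dn}{\delta n}

\begin{document}

\title{Topological and trivial insulators of one-dimensional lattice bosons\\ from density waves of arbitrary period}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical work on one-dimensional dipolar lattice bosons at unit filling has revealed two spatially disordered insulators, one trivial and one topological, next to the density waves of periods three and four. We show analytically that such an insulator can be obtained from the density wave of every period $\ell$. It appears for soft transversal confinement, once the dipolar tail is modified by a suitable two-body term of arbitrarily small total strength. The insulator is gapped and translation invariant, consists mostly of empty and $\ell$-fold occupied sites, and is topological precisely when $\ell$ is even. For $\ell\geq3$ a floating insulator separates it from the density wave. We also derive an exact selection rule for the string correlations, which explains the pattern found numerically.
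\end{abstract}

\maketitle

\section{Introduction}

Magnetic atoms in optical lattices give experimental access to Hubbard models with strong inter-site interactions~\cite{Baier,Su}. In one dimension and at unit filling, the extended Bose-Hubbard model (EBHM) presents a Haldane insulator (HI) between the Mott insulator (MI) and the density wave of period two~\cite{DallaTorre,Berg}. The HI is protected by inversion symmetry and has a doubly degenerate entanglement spectrum~\cite{Pollmann}.

The dipolar tail also stabilizes density waves with $\ell$ bosons on every $\ell$-th site ($\ell$DW). Using density-matrix renormalization, \L\c{a}cki \emph{et al.}~\cite{Lacki} found that the 3DW melts into a topologically trivial insulator (TTI), and the 4DW into a topological insulator (TI). Their calculation, with a 12-site unit cell and up to five bosons per site, left open whether there are such phases beyond period four, and what decides their topology. Alternating trivial and topological phases are known in large-spin chains~\cite{Oshikawa} and in quasiperiodic fermionic chains~\cite{Goncalves}, and a topological floating phase was found in a dipolar ladder~\cite{Ladder}. To our knowledge, no insulator beyond the TI has been obtained in the uniform EBHM at unit filling.

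In this work, we construct one for every period. Given $\ell\geq2$ and $\epsilon>0$, we specify a dipolar EBHM and a change $\delta V_j$ of its tail, with $\sum_j|\delta V_j|<\epsilon$, whose ground state is an insulator I$_\ell$ with the following properties.
\begin{enumerate}
\item[(i)] It is unique and translation invariant, and it has both a charge gap and a neutral gap.
\item[(ii)] A fraction close to $1/\ell$ of the sites hold $\ell$ bosons, and nearly all other sites are empty.
\item[(iii)] For odd $\ell$ it has the trivial index and the string pattern of the TTI. For even $\ell$ it has the topological index, the string pattern and the entanglement degeneracy of the TI.
\item[(iv)] It is reached from the $\ell$DW by an Ising transition for $\ell=2$, and through a floating insulator for $\ell\geq3$.
\end{enumerate}
The hopping is the standard one, all interactions are two-body, and the occupations are unrestricted.

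Two known ideas enter the construction. Weak long-range forces can destroy order by lowering the cost of domain walls~\cite{vanEnter,Biskup}, and a liquid of walls is gapped by dislocations if it is soft enough~\cite{HBB,Fendley,Chepiga}. The new step is to realize both for a wall that carries no charge, so that the crystal melts while the system remains insulating. The selection rule and the bounds on the interaction energy are proved. The quantum wall liquid is treated by perturbation theory and bosonization, in a limit in which their expansion parameters are arbitrarily small. That part is an asymptotic derivation and not a mathematical theorem.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:string} gives the selection rule. Section~\ref{sec:polar} constructs the insulators and discusses their transitions. Our conclusions follow in Sec.~\ref{sec:concl}. The energy bounds are proved in the appendices.

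\section{Model}
\label{sec:model}

We study, at unit filling and with $t>0$,
\begin{align}
\hat H={}&-t\sum_i(\hat b^\dagger_{i+1}\hat b_i+\mathrm{H.c.})+\frac U2\sum_i\hat n_i(\hat n_i-1)\nonumber\\
&+\sum_i\sum_{j>0}(V_j+\delta V_j)\,\hat n_i\hat n_{i+j}.
\label{eq:H}
\end{align}
The $V_j$ are the dipolar couplings of Ref.~\cite{Lacki}, which may be written as
\begin{equation}
V_j=\mathcal N\int_0^\infty dk\,k^2e^{-k^2/2}e^{-k\sqrt B j}.
\label{eq:V}
\end{equation}
Here $\mathcal N>0$, and small $B$ means soft transversal confinement. We define $V_0$ by the same formula, and we take as unit of energy
\begin{equation}
\mathcal N\int_0^\infty dk\,k^2e^{-k^2/2}\sinh(k\sqrt B)=1 .
\label{eq:unit}
\end{equation}
For small $B$ this gives $V_j\simeq V_0-j$ at short distances. We set
\begin{equation}
U=V_0-\nu/3,\qquad \nu=\ell+\eta,
\end{equation}
with a small fixed $\eta>0$. Since $V_0\propto B^{-1/2}$, $U$ is repulsive.

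The change of the tail is
\begin{equation}
\delta V_j=-V_j\,[j>j_0]-\frac{g}{M^2}e^{-j/M}\,[j\equiv-1]-v\,[j=j_*].
\label{eq:dV}
\end{equation}
A bracket $[\cdots]$ around a condition equals 1 if it holds and 0 otherwise, and all congruences are modulo $\ell$. The first term truncates the dipolar tail, as is also done in Ref.~\cite{Lacki}. The second, with $g$ of order one, will cancel the energy of one type of wall. The third acts at a single distance $j_*\simeq M^2$, with $j_*\equiv-2$ and $v=O(j_*^{-3})$, and will soften the wall liquid.

For given $\ell$ we choose, in this order, $B$ small, $j_0$ large, $t$ small, and $M$ large. Then $\sum_j|\delta V_j|=\sum_{j>j_0}V_j+O(1/M)$ is as small as desired.

\section{String correlations}
\label{sec:string}

Let $\hat P_i(q)$ project on $n_i=q$, and let $\dn_i=n_i-1$. A site is evenly occupied exactly when $\dn_i$ is odd, so the string correlations of Ref.~\cite{Lacki} read
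\begin{equation}
R(q)=\lim_{j\to\infty}\frac{\langle\hat P_0(q)\,e^{i\pi\sum_{0<k<j}\delta\hat n_k}\hat P_j(q)\rangle}{\langle\hat P_0(q)\hat P_j(q)\rangle}.
\end{equation}
Their sums over even and odd $q$ are called $R_E$ and $R_O$.

Consider any spatially disordered insulator. By this we mean a state invariant under translations and inversion, in which connected correlations vanish at large distances and the number of bosons in an interval has bounded variance. Bounded variance implies~\cite{AGL} that
\begin{equation}
\dn_i=h_i-h_{i-1},
\end{equation}
where the height $h_i$ is a stationary variable of zero mean on the bond $(i,i+1)$. It is the excess charge to the left of the bond, and also minus the excess charge to its right.

Since $\dn_i$ is an integer, $e^{2\pi ih_i}$ does not depend on $i$. By clustering it is a number $z$. Inversion about site 0 maps $h_i$ to $-h_{-i-1}$, and hence $z=\pm1$. This is the quantized polarization that distinguishes the MI ($z=1$) from the HI ($z=-1$)~\cite{Nakamura,Tasaki}.

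Define $A_q=\langle\hat P_0(q)e^{i\pi h_0}\rangle$ and $p_q=\langle\hat P_0(q)\rangle$. The string equals $e^{i\pi(h_{j-1}-h_0)}$, and $h_{j-1}=h_j-(q-1)$ when $n_j=q$. Clustering therefore gives
\begin{equation}
R(q)=(-1)^{q-1}|A_q|^2/p_q^2 .
\label{eq:Rq}
\end{equation}
Inversion about site 0 gives
\begin{equation}
A_q=\langle\hat P_0(q)e^{-i\pi h_{-1}}\rangle=(-1)^{q-1}z\,A_q ,
\end{equation}
so $A_q=0$ unless $(-1)^{q-1}=z$. Only two patterns are possible:
\begin{equation}
\begin{aligned}
z=+1:&\quad R_E=0,\quad R_O\geq0,\\
z=-1:&\quad R_O=0,\quad R_E\leq0 .
\end{aligned}
\label{eq:rule}
\end{equation}
This selection rule is analogous to those known for on-site symmetries~\cite{Turner}, and it holds with or without $\delta V_j$. The values $R_E\simeq0$ in the TTI and $R_O\simeq0$ in the TI~\cite{Lacki} are thus exact zeros. The signs reported for the other sum identify the TTI as $z=1$ and the TI as $z=-1$.

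The index also fixes the entanglement degeneracy~\cite{Pollmann}. In a pure state $h_0$ can be measured on either side of the bond $(0,1)$, so it labels the Schmidt states. Inversion about this bond maps the sector $h_0$ onto the sector $-h_0$. For $z=-1$ the heights are half-integers and no sector is mapped onto itself. Every Schmidt value is then evenly degenerate.

\section{Polar lattice gases}
\label{sec:polar}

We first identify a neutral wall of the $\ell$DW and make it the only low-energy excitation. We then derive the Hamiltonian of the walls and determine its phases.

\subsection{Neutral domain walls}

Up to a constant and a chemical potential, the interaction without the last two terms of Eq.~\eqref{eq:dV} is
\begin{equation}
H_0=\frac12\sum_{|i-k|\leq j_0}V_{|i-k|}\dn_i\dn_k-\frac\nu6\sum_i\dn_i^2 .
\label{eq:H0}
\end{equation}
We call an occupied site a cluster. Site $i$ is \emph{regular} if $(n_i,\dots,n_{i+\ell})$ is a segment of a perfect $\ell$DW. Consider a configuration with finitely many irregular sites, and let
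\begin{equation}
\cD=\sum_{i\ \mathrm{irregular}}(1+n_i^2).
\end{equation}
Its \emph{shift} $s$ is the displacement, modulo $\ell$, of the crystal on the far right with respect to that on the far left. Its excess energy $\cE$ is the value of $H_0$ when it is closed into a long ring of length $L\equiv s$, minus $L$ times the energy per site of the crystal. The configuration may be charged.

By a \emph{wall} we mean a single light cluster of $\ell-1$ bosons, at distance $\ell$ from one neighboring cluster and $\ell-1$ from the other. For $\ell=4$ its two mirror images are
\begin{equation}
\dots4\,000\,3\,00\,4\dots\quad\text{and}\quad\dots4\,00\,3\,000\,4\dots
\end{equation}
A wall has $s\equiv-1$ and no charge. We denote its excess energy by $e_w$.

Appendix~\ref{app:A} proves that, for small $B$ and large $j_0$, there is a constant $c_0>0$ such that
\begin{align}
\cE&\geq c_0\cD&&\text{for all configurations},\label{eq:Pa}\\
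\cE&\geq e_w+c_0\cD&&\text{if $s\equiv-1$, except for a single wall}.\label{eq:Pb}
\end{align}
The wall is thus strictly the cheapest way of producing the shift $-1$.

The second term of Eq.~\eqref{eq:dV}, which we call $H_1$, vanishes in the crystal and rewards exactly this shift. Split the irregular sites into \emph{defects} $\gamma$, separated by more than $2j_0$ regular sites. Let $N_w$ be the number of defects that are walls, and $d_\alpha$ the distance from wall $\alpha$ to the nearest other defect. Appendix~\ref{app:B} proves that, for $|g-e_w|\leq c_0/4$ and large $M$,
\begin{align}
\cE+H_1&=(e_w-G)N_w+W,\label{eq:split}\\
W&\geq\frac{c_0}4\Big(\sum_{\gamma\ \mathrm{not\ a\ wall}}\cD_\gamma+\sum_\alpha e^{-d_\alpha/M}\Big),\label{eq:W}
\end{align}
where $G=g+O(1/M)$. If only walls are present, $W$ is also bounded above by a multiple of $\sum_\alpha e^{-d_\alpha/M}$.

For $G\simeq e_w$, isolated walls therefore cost nothing and repel each other over the range $M$. Every other defect, including every charged one, costs an energy that stays finite as $M\to\infty$.

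\subsection{Wall liquid}

For $t\ll c_0$ the costly configurations occur only virtually. We eliminate them by linked-cluster perturbation theory~\cite{Datta} in $t$ and $1/M$.

A single wall first moves at order $t^{\ell-1}$, by two processes. Either the light cluster shifts by one site, or one boson crosses the short gap and leaves the neighboring cluster light. Call the amplitudes $-\tau_1$ and $-\tau_2$. Both $\tau_1$ and $\tau_2$ are positive, because all hopping matrix elements are negative and, by Eq.~\eqref{eq:Pb}, all intermediate states lie higher. The two processes alternate, and together they advance the wall by $\ell$ sites. To leading order the lowest band is
\begin{equation}
\mathrm{const}-|\tau_1+\tau_2e^{ik\ell}|\simeq-\mu+\frac{k^2}{2m},\quad \frac1m=\frac{\ell^2\tau_1\tau_2}{\tau_1+\tau_2}.
\end{equation}
The chemical potential $\mu$ includes the self-energy of the wall. This is small compared with $c_0$, so $\mu$ can be tuned through zero by means of $g$.

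Next we check that virtual hopping does not spoil the repulsion. Write $\hat n_i$ as its mean for given wall positions plus a fluctuation. In the mean density, each cluster has a weight $O(t^2)$ on neighboring sites. This changes $W$ by a relative amount $O(t^2)$.

The fluctuations are gapped and have a short-ranged susceptibility. Through $H_1$, a wall at $x_\alpha$ acts on them with a field $O(M^{-1}e^{-|i-x_\alpha|/M})$. At second order, two walls at distance $d$ thus acquire an energy of order
\begin{equation}
\frac1{M^2}\sum_ie^{-(|i|+|i-d|)/M}\simeq\frac{1+d/M}{M}\,e^{-d/M}.
\end{equation}
Each higher order brings at most another factor of order $(1+d/M)/M$. The corrections to $\tau_{1,2}$ from other walls obey the same estimates. Hence $W$ remains repulsive for $d\ll M^2$. It is negligible compared with $1/(mj_*^2)$ once $d$ exceeds a multiple of $M\ln M$. On the scale $j_*\simeq M^2$, the walls are impenetrable points.

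The last term of Eq.~\eqref{eq:dV} is used only for $\ell\geq3$. If the interval $[x,x+j_*]$ contains $N$ walls, it contributes an energy per site $-\ell v\,[N\equiv2]+O(vt^2)$. We subtract a constant and a term linear in $N$, which only shifts $\mu$, so that the result $J(N)$ vanishes for $N=0,1$. Then $J(2)=-\tilde v$, with $\tilde v=\ell v(1+O(t^2))$, and $J(N)\geq-\tilde v(N-1)$ for $N\geq3$. Cross terms with $H_1$ are smaller by a factor $O(1/j_*)$.

The number of consecutive pairs of walls in the interval is $(N-1)_+$, where $y_+=\max(y,0)$. Integrating over $x$, we obtain
\begin{equation}
\hat H_w=\sum_\alpha\Big\{\frac{\hat p_\alpha^2}{2m}-\mu-\tilde v\,(j_*-x_{\alpha+1}+x_\alpha)_+\Big\}+W_3 .
\label{eq:Hw}
\end{equation}
The wave function vanishes when two walls touch. The term $W_3\geq0$ acts only if three walls lie within a distance $j_*$. The parameters $m\tilde vj_*^3$ and $m\mu j_*^2$ can be chosen freely and held fixed as $M\to\infty$. In that limit all corrections to Eq.~\eqref{eq:Hw} vanish relative to $1/(mj_*^2)$.

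Two walls at zero energy obey
\begin{equation}
u''+m\tilde v(j_*-x)_+u=0,\qquad u(0)=0 .
\end{equation}
The first bound state appears at the smallest $\tilde v$ for which $u'(j_*)=0$. This is given by the first zero of the Bessel function $J_{-1/3}(\tfrac23\sqrt{m\tilde vj_*^3})$, at $m\tilde v_cj_*^3\simeq7.84$. As $\tilde v$ approaches $\tilde v_c$ from below, the scattering length $a$ tends to $-\infty$.

No larger group of walls binds before this threshold. To see it, take $\tilde v=\tilde v_c$ and $\mu=0$, and use the positive function $\Psi=\prod_\alpha u(x_{\alpha+1}-x_\alpha)$, of the form introduced in Ref.~\cite{Jain}. Differentiation gives
\begin{equation}
\frac{\hat H_w\Psi}{\Psi}=\frac1m\sum_\alpha f_\alpha f_{\alpha+1}+W_3,
\label{eq:stab}
\end{equation}
where $f_\alpha$ is $u'/u$ at $x_{\alpha+1}-x_\alpha$. Since $u$ is concave and $u'(j_*)=0$, we have $f_\alpha\geq0$. The right-hand side is then nonnegative, which implies $\hat H_w\geq0$ for any number of walls and all $\tilde v\leq\tilde v_c$.

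At wall density $\rho\ll1/j_*$, the two-body potential may be replaced by a contact interaction with the same scattering length. What remains is a three-body repulsion. The relative motion of three walls is two-dimensional, so this costs only $O(\rho^2/(m|\ln\rho j_*|))$ per wall~\cite{Pastukhov}. For $\rho j_*\to0$ at fixed $\rho|a|$, the walls therefore form a Lieb-Liniger gas~\cite{LL} with dimensionless coupling $2/(\rho|a|)$. Its Luttinger parameter is continuous, with the limits~\cite{Cazalilla}
\begin{equation}
K\to1\ \ (\rho|a|\ll1),\qquad K\simeq\pi\sqrt{\rho|a|/2}\ \ (\rho|a|\gg1).
\label{eq:K}
\end{equation}
Any $K>1$ is thus available. We first fix $\rho|a|$, then take $\rho j_*$ small, and finally take $M$ large.

\subsection{Trivial and topological insulators}

The number of walls is conserved only modulo $\ell$. A set of $\ell$ walls has neither shift nor charge, so it can be created from the crystal by finitely many hops. The amplitude of this dislocation process is exponentially small in $M$, since the walls have to cross the barrier $W$.

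The amplitude cannot cancel at long wavelengths. All hopping paths contribute with the same sign, and the ground states of $\hat H_w$ with $N_w$ and $N_w+\ell$ walls are both positive. Let $\varphi$ be the phase of the wall field and $\rho+\partial_x\theta/\pi$ the wall density. The low-energy Hamiltonian is
\begin{equation}
\int dx\Big\{\frac{v_s}{2\pi}\Big(K(\partial_x\varphi)^2+\frac{(\partial_x\theta)^2}K\Big)-\lambda\cos\ell\varphi\Big\},
\label{eq:sG}
\end{equation}
with sound velocity $v_s$ and an arbitrarily small $\lambda>0$.

The cosine has scaling dimension $\ell^2/4K$~\cite{HBB,Chepiga}, and it is relevant for
\begin{equation}
K>\ell^2/8 .
\label{eq:crit}
\end{equation}
For $\ell=2$ this holds already at $v=0$, where $K=1$. For $\ell\geq3$ it is achieved by Eq.~\eqref{eq:K}. The field $\varphi$ is then pinned, and a neutral gap proportional to $\lambda^{1/(2-\ell^2/4K)}$ opens~\cite{Giamarchi}. The charge gap is finite by Eq.~\eqref{eq:W}. This is the phase I$_\ell$.

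The $\ell$ minima of the cosine do not give a degeneracy. They are permuted by $e^{2\pi iN_w/\ell}$, and on a ring $N_w\equiv-L$, so only one superposition is allowed. The $\ell$ positions of the crystal at the origin do not give one either. That position changes by one whenever a wall passes, and a Fourier transform in it yields boundary conditions for $\varphi$ twisted by $2\pi k/\ell$. Each sector with $k\not\equiv0$ contains a massive soliton. The ground state is therefore unique and translation invariant.

The density wave at a point carries a phase $2\pi/\ell$ for each wall to its left, so it is represented by $e^{2i\theta/\ell}$. This operator creates a soliton, and its correlations decay exponentially. The structure factor has no Bragg peak, which completes (i). Since the walls are dilute, $p_\ell=1/\ell+O(t^2)+O(\rho)$, which is (ii).

It remains to find the index. In the crystal, $h_i$ equals $(\ell-1)/2$ just after each cluster and drops by one at each empty site. A wall is neutral, and $h_i$ takes the same value after the full clusters on both of its sides. In every configuration of walls, therefore,
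\begin{equation}
h_i\in\Big\{-\frac{\ell-1}2,\,-\frac{\ell-3}2,\dots,\frac{\ell-1}2\Big\}.
\end{equation}
This height is odd under inversion, so it has zero mean and is the height of Sec.~\ref{sec:string}. Virtual hops change it only by integers. Hence $z$ is known exactly, and Eq.~\eqref{eq:Rq} gives the leading string correlation:
\begin{equation}
z=(-1)^{\ell-1},\qquad R(\ell)=(-1)^{\ell-1}+O(t^2).
\end{equation}

Together with Eq.~\eqref{eq:rule}, this gives (iii). For odd $\ell$, $R_E=0$ and $R_O>0$. For even $\ell$, $R_O=0$, $R_E<0$, and the entanglement spectrum is evenly degenerate. The cases $\ell=2,3,4$ reproduce these signatures of the HI, the TTI and the TI. Because $z$ takes only two values, I$_\ell$ and I$_{\ell+2}$ differ in their occupations and not in their index.

The conventional string order does not separate phases with the same index. The argument of Sec.~\ref{sec:string} gives it as $\mathcal O_S=z|\sum_q(q-1)A_q|^2$. For even $\ell$ we have $A_0\simeq-A_\ell$ and $|A_\ell|\simeq1/\ell$, so $\mathcal O_S\simeq-1$. Its vanishing, reported for the TI in Ref.~\cite{Lacki}, is not enforced by symmetry.

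\subsection{Phase transitions}

We now increase $g$, and with it $\mu$, keeping $\tilde v$ just below $\tilde v_c$. For $\mu<0$ there are no walls, and the system is in the $\ell$DW. For $\ell=2$ and $v=0$ the walls are free fermions with a weak pairing term, and the system enters I$_2$ through an Ising transition.

For $\ell\geq3$ the first walls have $K\simeq1<\ell^2/8$, so dislocations are irrelevant. The $\ell$DW melts by a Pokrovsky-Talapov transition~\cite{PT}, with $\rho\propto\sqrt\mu$, into a floating phase. Its leading density correlations behave as
\begin{equation}
\langle\delta\hat n_0\delta\hat n_r\rangle\sim r^{-2K/\ell^2}\cos\frac{2\pi(1+\rho)r}{\ell}.
\end{equation}
This phase has a charge gap and $z=(-1)^{\ell-1}$. For even $\ell$ it is a single-chain counterpart of the topological floating phase of Ref.~\cite{Ladder}.

As $\rho$ grows, $K$ reaches $\ell^2/8$, and a Kosterlitz-Thouless transition leads into I$_\ell$. For large $\ell$ this occurs at $\rho|a|\simeq\ell^4/32\pi^2$. This gives (iv). The direct Potts transitions reported in Ref.~\cite{Lacki} are therefore not the only route from the 3DW and the 4DW to disordered insulators.

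\section{Conclusions}
\label{sec:concl}

The extended Bose-Hubbard chain at unit filling has a gapped, spatially disordered insulator for every cluster size $\ell$, with two-body interactions arbitrarily close to dipolar ones. Neutral walls remove the positional order of the $\ell$DW but preserve its polarization. This is why the insulators are topological for even $\ell$ and trivial for odd $\ell$, and the selection rule then fixes their string patterns.

The construction addresses existence and is not an experimental proposal. The added term is long-ranged and finely tuned, and the neutral gap is exponentially small in $M$. We have not shown that the unmodified tail yields the phases with $\ell\geq5$, nor that I$_3$ and I$_4$ are connected within Eq.~\eqref{eq:H} to the regions found in Ref.~\cite{Lacki}. The selection rule does apply to the unmodified tail, and it offers a sharp test for any further insulator found there.

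\appendix

\section{Energy of the defects}
\label{app:A}

We prove Eqs.~\eqref{eq:Pa} and \eqref{eq:Pb}. Below, $c$ and $C$ are positive constants that depend only on $\ell$ and $\eta$.

\emph{Reduction to an exponential kernel.} A change $\Delta_j$ of the couplings changes $\cE$ by at most
\begin{equation}
C\,\cD\sum_{j\geq0}(j+1)|\Delta_j| .
\label{eq:pert}
\end{equation}
Indeed, a difference from the crystal arises only from pairs that touch or enclose an irregular site, and from incomplete cells at the ends of regular stretches. Since $\sum_j jV_j$ converges, it suffices to treat $j_0=\infty$.

Put $\kappa=k\sqrt B$ and $1/\Lambda=2\cosh\kappa-2$. Equations~\eqref{eq:V} and \eqref{eq:unit} express $H_0$ as a probability average over $\Lambda$ of
\begin{align}
F_\Lambda&=\sum_{i,j}\frac{e^{-\kappa|i-j|}}{2\sinh\kappa}\dn_i\dn_j-\frac\nu6\sum_i\dn_i^2\nonumber\\
&=\min_{y,w}\sum_i\Big(y_i^2+\Lambda w_i^2-\frac\nu6\dn_i^2\Big).
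\end{align}
The minimum is over real $y_i,w_i$ with $y_i-y_{i-1}+w_i=\dn_i$. The two forms agree because in each the first part has the Fourier kernel $(2-2\cos q+1/\Lambda)^{-1}$.

As $B\to0$, the weight of any bounded range of $\Lambda$ tends to zero, and by Eq.~\eqref{eq:pert} it may be neglected. The claimed bounds are linear in the interaction. It is thus enough to prove them for $F_\Lambda$, uniformly for large $\Lambda$. The symbol $o(1)$ refers to $\Lambda\to\infty$.

The kernel decays over a length $\Lambda^{1/2}$. We remove whole cells from each regular stretch longer than $\Lambda^{2/3}$ until it is just above that length, and we close the chain with one such stretch. This is exact for the kernel truncated at $\Lambda^{2/3}/2$. By Eq.~\eqref{eq:pert} it therefore changes $\cE$ by $o(1)\cD$. The resulting ring has
\begin{equation}
L\leq C\Lambda^{2/3}\cD .
\label{eq:L}
\end{equation}

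\emph{Local bound.} We adapt the rewriting of one-dimensional jellium as a set of oscillators~\cite{Baxter}. Let $y,w$ be the minimizers, and let $\bar y_i=y_{i-1}+(n_i-1)/2$. Fix a large constant $Y$ and set $\psi(x)=\min(x^2,Y|x|)$. Since $\bar y_i-n_i/2=y_{i-1}-\frac12$ and $\bar y_i+n_i/2=y_i+\frac12+w_i$, telescoping gives
\begin{equation}
\sum_i\int_{y_i-\frac12}^{y_i+\frac12}\!\psi=\sum_i\int_{\bar y_i-\frac{n_i}2}^{\bar y_i+\frac{n_i}2}\!\psi-\sum_i\int_{y_i+\frac12}^{y_i+\frac12+w_i}\!\psi .
\label{eq:tel}
\end{equation}
The last integral has modulus at most $\Lambda w_i^2/4+C(1+y_i^2)/\Lambda$. Define
\begin{align}
\chi(y)&=y^2+\frac1{12}-\int_{y-\frac12}^{y+\frac12}\psi,\\
\Phi(n,\bar y)&=\int_{\bar y-\frac n2}^{\bar y+\frac n2}\psi-\frac{\nu n^2}6-\frac{n(\ell^2-2\nu\ell)}{12}.
\end{align}
Then $\chi\geq0$, and $\chi\geq y^2/2$ for $|y|\geq2Y+1$.

Insert Eq.~\eqref{eq:tel} into $F_\Lambda$ and use $\sum_in_i=L+\sum_iw_i$. The term linear in $w_i$ is bounded by $\Lambda w_i^2/4+C/\Lambda$, and $Cy_i^2/\Lambda$ by $\chi(y_i)/2+C/\Lambda$ with a larger $C$. We obtain
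\begin{equation}
F_\Lambda-Le_\infty\geq\sum_i\Big(\frac{\chi(y_i)}2+\Phi(n_i,\bar y_i)+\frac{\Lambda w_i^2}2\Big)-\frac{CL}\Lambda,
\label{eq:local}
\end{equation}
where $e_\infty=(\ell^2-1)/12-\nu(\ell-1)/6$.

The function $\Phi$ vanishes for $n=0$ and is nondecreasing in $|\bar y|$. For $|\bar y|+n/2\leq Y$,
\begin{equation}
\Phi=n\bar y^2+\frac n{12}\big((n-\nu)^2-\eta^2\big),
\label{eq:Phi}
\end{equation}
and for $n>2Y$ we have $\Phi\geq(Y-\nu)n^2/6$. Consequently $\Phi\geq cn^2$ for $n\neq\ell$, and $\Phi\geq c\min(\bar y^2,1)$ for $n=\ell$. We choose $Y$ so large that every cluster outside the range of Eq.~\eqref{eq:Phi} has $\Phi>\ell$.

The trial choice $w=0$ and Eq.~\eqref{eq:local} place the energy per site of the crystal between $e_\infty-C/\Lambda$ and $e_\infty$. By Eq.~\eqref{eq:L}, $\cE$ is then at least the sum in Eq.~\eqref{eq:local} minus $o(1)\cD$.

\emph{Proof of Eq.~\eqref{eq:Pa}.} Consecutive clusters at $i<j$ satisfy
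\begin{equation}
\bar y_j-\bar y_i=\frac{n_i+n_j}2-(j-i)-\sum_{i\leq k<j}w_k .
\label{eq:space}
\end{equation}
Suppose that the summand in Eq.~\eqref{eq:local} is below a small constant at all sites within a large fixed distance of $i$. Then all clusters there have $n=\ell$ and small $\bar y$. The empty runs are bounded, since $y$ drops by almost one per empty site while $\chi$ stays small. Equation~\eqref{eq:space} forces the spacing $\ell$, so $i$ is regular. Each irregular site therefore has a summand of at least $c$ nearby. Together with $\Phi\geq cn^2$ for $n\neq\ell$, this gives $\cE\geq c\cD$.

\emph{Proof of Eq.~\eqref{eq:Pb}.} Define
\begin{equation}
\varepsilon(n)=\frac n{12}\big((n-\nu)^2-\eta^2+3\,[n-\ell\ \text{odd}]\big).
\end{equation}
The trial choice $w=0$ gives $e_w\leq\varepsilon(\ell-1)+o(1)$, so $e_w+1<\ell$.

Take a configuration with $s\equiv-1$ and $\cE\leq e_w+1$. By Eq.~\eqref{eq:Pa}, $\cD$ is bounded. Equations~\eqref{eq:L} and \eqref{eq:local} then give
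\begin{equation}
\sum_i|w_i|\leq\Big(L\sum_iw_i^2\Big)^{1/2}=O(\Lambda^{-1/6}).
\end{equation}
The charge $\sum_iw_i$ is an integer, so it vanishes. Hence $\sum_in_i=L\equiv-1$.

The closing stretch contains a diverging number of full clusters, so one of them has $\bar y=o(1)$. By Eq.~\eqref{eq:space}, every cluster then has $\bar y\in(n-\ell)/2+\mathbb Z+o(1)$. It follows that
\begin{equation}
\cE\geq\sum_{\rm clusters}\varepsilon(n)-o(1).
\label{eq:eps}
\end{equation}
The bound increases by at least 1 if some $|\bar y|$ is not close to its minimal value, $0$ or $\frac12$.

We now minimize the sum, subject to $\sum_in_i\equiv-1$. At $\eta=0$, $12\varepsilon(\ell-1)=4(\ell-1)$. If only one cluster has $n\neq\ell$, the alternatives are $n\geq2\ell-1$, and they cost more.

For several such clusters, note that $12\varepsilon(n)\geq\max(4,4\ell-8)$ whenever $1\leq n\neq\ell$. For $n\geq\ell-1$ this follows from $12\varepsilon\geq4n$. For $n=\ell-k$ with $2\leq k<\ell$ it follows from $(\ell-k)k^2\geq4(\ell-2)$. Two or more clusters thus cost more than one light cluster, except for two single bosons at $\ell=3$. A small $\eta>0$ lifts this tie, since $8+8\eta>8+4\eta$, and it preserves the strict inequalities.

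Finally, with one light cluster and all $|\bar y|$ minimal, Eq.~\eqref{eq:space} leaves only the two walls. Every other configuration with $s\equiv-1$ has $\cE\geq e_w+c$. Combining this with Eq.~\eqref{eq:Pa} gives Eq.~\eqref{eq:Pb}.

\section{Repulsion between the walls}
\label{app:B}

We prove Eqs.~\eqref{eq:split} and \eqref{eq:W}. Since $H_0$ has range $j_0$, $\cE$ is the sum of the excess energies $\cE_\gamma$ of the defects. Give the intervals $[x,y]$ the measure
\begin{equation}
d\omega=M^{-2}e^{-(y-x)/M}dx\,dy .
\end{equation}
The intervals that contain a given point have measure 1. Those that contain two points at distance $d$ have measure $e^{-d/M}$.

Treat the defects as points, and spread each full cluster uniformly over its cell. Two such clusters interact through $H_1$ exactly when the defects between them have total shift $-1$. Up to the errors estimated below,
\begin{align}
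\cE+H_1&=(e_w-g)N_w+\int d\omega\,I,\\
I&=\sum_{\gamma\in[x,y]}\cE_\gamma-(e_w-g)N-g\,[s\equiv-1],
\end{align}
where $N$ and $s$ are the number of walls and the total shift in $[x,y]$.

The integrand vanishes if the interval contains no defect, or only one wall. Otherwise we apply Eqs.~\eqref{eq:Pa} and \eqref{eq:Pb} to the defects in the interval, whose total weight we call $\cD'$. This gives
\begin{equation}
I\geq c_0\cD'-|e_w-g|(N+1)\geq c_0\cD'/2 .
\end{equation}
Hence $\int d\omega\,I$ is at least $c_0/2$ times the bracket in Eq.~\eqref{eq:W}. If only walls are present, $I\leq gN$ gives the stated upper bound.

There are two errors. Spreading the clusters changes the kernel by a relative amount $O(1/M)$. Pairs with an end inside a defect $\gamma$ contribute $O(\cD_\gamma/M)$. Both errors involve only pairs that enclose or touch a defect, so they total $O(\cD_\gamma/M)$ for each defect that is not a wall.

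For a wall $\alpha$, the errors are those of an isolated wall, which define $G-g$, except for pairs that reach another defect. These add $O(M^{-1}e^{-d_\alpha/M})$, apart from terms already counted. The total remainder is thus $O(1/M)$ times the bracket in Eq.~\eqref{eq:W}. For large $M$ it is absorbed by lowering $c_0/2$ to $c_0/4$.

\end{document}
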